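\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}\newcommand{\g}{\mathfrak g}\newcommand{\f}{\mathfrak f}
\newcommand{\n}{\mathfrak n}\newcommand{\m}{\mathfrak m}\newcommand{\ab}{\mathfrak a}
\newcommand{\A}{\mathcal A}\newcommand{\e}{\varepsilon}\newcommand{\p}{\partial}
\begin{document}
\begin{center}
{\large\bf HOMOGENEOUS HYPERSURFACES WITHOUT}\\[6pt]
{\large\bf ISOTROPY IN AFFINE FOUR-SPACE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} We find all non-degenerate homogeneous hypersurfaces in complex and real affine four-space with a three-dimensional symmetry group. This removes the isotropy hypothesis from the classification of Eastwood and Ezhov.}

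\section{Statement of results}\label{results}

{\small\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|l|l|l|}\hline
&Equation&Restrictions\\ \hline\hline
L1&$W=XY+X^\alpha Z^\beta$&$\alpha\ne0$; $\beta\ne0,1$; $(\alpha,\beta)\ne(1,2),(-1,2)$\\
L2&$W=XY+m\log(X^\alpha Z)$&$m\in\{1,Z,X,X^2,XZ\}$; $\alpha\ne0$ if $m=1,Z$\\
L3&$W=XY+Z^\alpha e^X$&$\alpha\ne0,1$\\
L4&$W=XY+X^\alpha e^Z$&$\alpha\ne0$\\
L5&$W=XY+X^\alpha e^{Z/X}$&\\
L6&$W=XY+mZ^2\pm g(X)$&$m\in\{X,1/X\}$\\
L7&$W=XY+Z^2+Z/X+\alpha/X^2$&\\
L8&$W=XY+m\pm f(Z)$&$m\in\{X^3,X^2Z\}$\\
L9&$W=XY+X^3+X^2Z+\alpha Z^3$&$\alpha\ne0$\\
L10&$W=XY+f(Z\pm X^2)$&\\
L11&$(W-XY-X^3)^2=\alpha(Z-X^2)^3$&$\alpha\ne0$\\
L12&$XW+YZ=X^\alpha Y^\beta$&$\alpha\beta\ne0$; $\alpha+\beta\ne1,2$\\
L13&$XW+YZ=m\log(X^{1-\alpha}Y^\alpha)$&$m\in\{X,X^2,XY\}$; $\alpha\ne0$ if $m=X,X^2$\\
L14&$XW+YZ=X^\alpha e^{Y/X}$&$\alpha\ne1,2$\\
L15&$XW+YZ=m/X\pm Xh(X)$&$m\in\{Y^3,Y^2\}$\\
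L16&$XW+YZ=(Y^3+Y^2+\alpha)/X$&$\alpha\ne0$\\ \hline
P1&$W=\pm Z^2+X^\alpha Y^\beta$&$\alpha\beta\ne0$; $\alpha+\beta\ne1$; $\{\alpha,\beta\}\ne\{1,1\},\{1,-1\}$\\
P2&$W=\pm Z^2+\log(X^\alpha Y)$&$\alpha\ne0$\\
P3&$W=\pm Z^2+X\log(X^\alpha Y)$&$\alpha\ne-1$\\
P4&$W=\pm Z^2+Y^\alpha e^X$&$\alpha\ne0$\\
P5&$W=\pm Z^2+X^\alpha e^{Y/X}$&$\alpha\ne1$\\
P6&$W=\pm Z^2\pm Y^2/X+h(X)$&\\
P7&$W=\pm Z^2+(Y\pm X^2)^\alpha$&$\alpha\ne0,1$\\
P8&$W=\pm Z^2+\log(Y\pm X^2)$&\\
P9&$(W-Z^2-3XY+2X^3)^2=\alpha(X^2-Y)^3$&$\alpha\ne0,4$\\
P10&$XW=\pm Z^2+X^\alpha Y^\beta$&$\alpha\ne0,1$; $\beta\ne0$; $\alpha+\beta\ne2$; $(\alpha,\beta)\ne(2,1)$\\
P11&$XW=\pm Z^2+X^2\log(X^\alpha Y)$&$\alpha\ne-1$\\
P12&$XW=\pm Z^2+X\log(X^\alpha Y)$&$\alpha\ne0$\\
P13&$XW=\pm Z^2+XY\log(XY^\alpha)$&$\alpha\ne-1$\\
P14&$XW=\pm Z^2+X^\alpha e^{Y/X}$&$\alpha\ne2$\\
P15&$XW=\pm Z^2+X^\alpha e^Y$&$\alpha\ne0,1$\\ \hline
E1&$X^aY^bZ^cW^d=1$&$abcd(a+b+c+d)\ne0$\\
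E2&$W=\log(X^aY^bZ^c)$&$abc\ne0$\\
E3&$W=X\log(X^aY^bZ^c)$&$bc(a+b+c)\ne0$\\
E4&$Y=X^2+\alpha(X-W/Z)^2$&$\alpha\ne0,-1$\\
E5&$YZ=X^2+\alpha(X-WZ)^2$&$\alpha\ne0,-1$\\
E6&$p_4^3=\alpha p_3^4$&$\alpha\ne0,1$\\
E7&$(XW-YZ)^2-4(XZ-Y^2)(YW-Z^2)=\pm1$&\\ \hline
\end{longtable}}

\noindent In this table $p_3=X^3-3XY+3Z$ and $p_4=X^4-4X^2Y+4XZ+2Y^2-4W$, whilst
\begin{align*}
f(Z)&\in\{Z^\alpha\ (\alpha\ne0,1,2),\ \log Z,\ Z\log Z,\ e^Z\},\\
g(X)&\in\{X^\alpha\ (\alpha\ne0,1,2),\ \log X,\ X\log X,\ X^2\log X\},\\
h(X)&\in\{X^\alpha\ (\alpha\ne0,1),\ \log X,\ X\log X\}.
\end{align*}
The signs matter only over the reals. Until \S\ref{real} we work over $\C$ and take the upper signs. Hypersurfaces are analytic germs, and each equation is considered near a generic point, with any choice of branches. The \emph{symmetry algebra} $\s$ of a hypersurface $\Sigma$ consists of the affine vector fields tangent to it. We call $\Sigma$ \emph{homogeneous} if $\s$ spans its tangent spaces, and \emph{non-degenerate} if its second fundamental form is non-degenerate.

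\begin{theorem}\label{explicit}
Each entry in the table defines a non-degenerate homogeneous hypersurface with $\dim\s=3$. Every non-degenerate homogeneous hypersurface in $\C^4$ is affinely equivalent either to one of these or to one of the hypersurfaces with isotropy listed in \cite{ee}. The only affine equivalences within the table are:
\begin{itemize}\setlength{\itemsep}{0pt}
\item $\alpha\leftrightarrow\beta$ in {\rm L12} and in {\rm P1};
\item $\alpha\leftrightarrow1-\alpha$ in {\rm L13} when $m=XY$;
\item $\alpha\leftrightarrow1/\alpha$ in {\rm P2} and in {\rm P7};
\item rescaling the exponents in {\rm E1--E3} by a common factor, permuting them in {\rm E1} and {\rm E2}, and $b\leftrightarrow c$ in {\rm E3}.
\end{itemize}
\end{theorem}

The theorem of Eastwood and Ezhov \cite[Theorem 1]{ee} covers $\dim\s\ge4$. It says that $\Sigma$ is then a quadric or one of the following, where $\alpha\ne0,1,2$ and $\beta$ is arbitrary:
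\begin{center}\begin{tabular}{ll}
S1&$W=XY+f(Z)$, or $WZ=XY+\psi$ with $\psi\in\{Z^\alpha,Z\log Z,Z^2\log Z\}$;\\
S2&$W=XY+Z^2+g(X)$, or $W=XY+Z^2+e^X$;\\
S3&$W=XY+Z^2+X^2Z+\beta X^4$;\\
S4&$W=XY+Z^2+XZ^2$, or $W^2=XY+X^2Y+X^2Z$;\\
S5&$W^2=XY+Z^\alpha$, or $W^2=XY+e^Z$.
\end{tabular}\end{center}
In these cases $\dim\s=4$, except for $W=XY+Z^2+X^3$, where $\dim\s=5$.

We shall derive Theorem~\ref{explicit} from a structure theorem. View $\C^4$ as a hyperplane $\{\e=1\}$ in $V=\C^5$, where $\e$ is a linear form. Affine vector fields then become the linear vector fields on $V$ that annihilate $\e$, and we identify these with endomorphisms of~$V$.

\begin{theorem}\label{structure}
Let $\Sigma$ be non-degenerate and homogeneous, with $\dim\s=3$. In suitable linear coordinates $(t,x,y,z,w)$ on $V$, exactly one of the following holds.
\begin{description}\setlength{\itemsep}{0pt}
\item[L] The field $t\p_y+x\p_w$ spans an ideal of $\s$, and $\Sigma$ is given by $tw=xy+F(t,x,z)$.
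\item[P] The field $t\p_z+2z\p_w$ spans an ideal of $\s$, no element of $\s$ is conjugate to $t\p_y+x\p_w$, and $\Sigma$ is given by $tw=z^2+F(t,x,y)$.
\item[E] No nilpotent element of $\s$ has rank two, and $\Sigma$ is one of\/ {\rm E1--E7}.
\end{description}
Here $F$ is homogeneous of degree two.
\end{theorem}

In \S\ref{normal} we use a nilpotent symmetry of rank two to reduce the problem to the plane. Theorem~\ref{structure} is proved in \S\ref{proof2} and Theorem~\ref{explicit} in \S\ref{proof1}. The real list is in \S\ref{real}. All the calculations can be checked by hand.

Homogeneous surfaces in three-space were classified in \cite{dkr,ee1}. In four-space the multiply transitive case was also studied by Mozhei \cite{moz}, and the unimodular group was treated by Eastwood and Ezhov \cite{ee2} and Wermann \cite{wer}. Loboda and Kaverina \cite{lk} studied linear orbits of certain three-dimensional solvable algebras, comparing them with the abelian case. Thus a number of individual entries are known, and some, such as E1 and E7, are classical. The contribution here is the complete list and its equivalences. The degenerate real hypersurfaces, of Hessian rank one and two, were classified by Merker \cite{mer} and by Heyd and Merker \cite{hm}, so every rank is now accounted for. Two devices below are borrowed. The passage from $w=z^2+F(x,y)$ to a surface occurs in \cite[\S4]{ee}, and the description of abelian actions by commutative algebras is familiar from \cite{fk,ht}.

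\section{Normal forms}\label{normal}

Let $\Sigma$ be non-degenerate and homogeneous. We move its basepoint whenever convenient. Write $\hat\Sigma\subset V$ for the cone over $\Sigma$ and put $\hat\s=\s\oplus\C\,\mathrm{Id}$. Non-degeneracy is a projective property, so it can be tested in any affine chart. If $\phi\in V^*$ defines the tangent space to $\hat\Sigma$ at $p\in\Sigma$, the second fundamental form at $p$ is
\begin{equation}\label{II}(A,B)\longmapsto\phi(ABp),\qquad A,B\in\s.\end{equation}
No non-zero constant vector field is tangent to $\hat\Sigma$, since $\Sigma$ would then be a cone or a cylinder. In particular, \emph{$\hat\s$ contains no element of rank one}.

A nilpotent $N\in\s$ of rank two has Jordan type $(2,2,1)$ or $(3,1,1)$. We call these types L and P, because the orbits are lines and parabolas respectively. We associate with them the following data.
\begin{center}\begin{tabular}{|c|c|c|c|c|c|}\hline
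Type&$N$&Planar coordinates&$q$&$U$&$K$\\ \hline
L&$t\p_y+x\p_w$&$t,x,z$&$tw-xy$&$\langle t,x\rangle$&$\langle t^2,tx,x^2,tz,xz\rangle$\\
P&$t\p_z+2z\p_w$&$t,x,y$&$tw-z^2$&$\langle t\rangle$&$\langle t^2,tx,ty\rangle$\\ \hline
\end{tabular}\end{center}
Since $N\e=0$, the form $\e$ is a combination of the planar coordinates. These coordinates and $q$ are a complete set of local invariants of $N$, so $\hat\Sigma$ is defined by a relation among them. The relation involves $q$, as otherwise $\p_w$ would be tangent. Hence it may be written $q=F$, where $F$ is homogeneous of degree two in the planar coordinates. In the chart $t=1$, non-degeneracy reads
\begin{equation}\label{nondeg}
F_{zz}\ne0\quad\text{(type L)},\qquad F_{xx}F_{yy}-F_{xy}^2\ne0\quad\text{(type P)}.
\end{equation}

The linear changes normalising $\C N$ are
\begin{align*}
\text{L:}&\quad (t,x)\mapsto A(t,x),\quad z\mapsto *,\quad (y,w)\mapsto cA(y,w)+(*,*),\\
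\text{P:}&\quad t\mapsto at,\quad (x,y)\mapsto(*,*),\quad z\mapsto cz+dt,\quad w\mapsto(c^2w+2cdz)/a+*,
\end{align*}
where $A\in\mathrm{GL}_2$ and each $*$ is a linear form in the planar coordinates. Thus $(\Sigma,\C N)$ determines $(F,\e)$ up to exactly three operations: a linear change of planar coordinates preserving $U$, multiplication of $F$ by a non-zero constant, and addition of an element of~$K$. The scale of $\e$ is immaterial.

Let $\f$ be the algebra of linear vector fields $D$ in the planar coordinates that preserve $U$ and $\C\e$ and satisfy
\begin{equation}\label{eigen}DF\equiv k(D)F\pmod K\end{equation}
for some constant $k(D)$. By the same formulae, each $D\in\f$ lifts to an element of $\hat\s$ normalising $\C N$, uniquely modulo $N$, and all such elements arise in this way. If $\dim\s=3$ and $\C N$ is an ideal, then $\f$ is three-dimensional and has an open orbit in $\C^3$. Conversely, $q=F$ is homogeneous whenever $\f$ has an open orbit.

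A non-zero nilpotent linear field $M$ preserving $U$ can be put into exactly one of the forms
\begin{equation}\label{M}
\text{L:}\quad t\p_z,\quad t\p_x,\quad t\p_x+x\p_z;\qquad\qquad
\text{P:}\quad t\p_y,\quad x\p_y,\quad t\p_x+x\p_y.
\end{equation}

The hypersurfaces S1--S4 have symmetries of type L, with $(F,\e)$ of the following \emph{standard} forms:
\begin{center}\begin{tabular}{llll}
S1&$F=F(t,z)$, $\ \e\in\langle t,z\rangle$;&S2&$F=z^2+\psi(t,x)$, $\ \e\in\langle t,x\rangle$;\\
S3&$F=z^2+x^2z/t+\beta x^4/t^2$, $\ \e=t$;&S4&$F=xz^2/t$, $\ \e\in\{t,x\}$.
\end{tabular}\end{center}
For S4, first replace $1+X$ by $X$ and $W+Y$ by $W$ in its first equation, and $Y+Z$ by $Z$ in its second. A homogeneous hypersurface of standard form always has $\dim\s\ge4$. This is known for S3 and S4. The forms S1 and S2 admit, respectively,
\begin{equation}\label{three}
N,\quad t\p_x+y\p_w,\quad x\p_x-y\p_y\qquad\text{and}\qquad N,\quad x\p_z-2z\p_y,\quad t\p_z+2z\p_w,
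\end{equation}
and neither triple is transitive.

\begin{lemma}\label{ideal}
Suppose that $\Sigma$ is not a quadric and that $N\in\s$ has type {\rm L}. Then $\C N$ is an ideal of $\s$. If $\s$ contains an element of type {\rm L} not proportional to $N$, then $(F,\e)$ has the form {\rm S1}.
\end{lemma}

\begin{proof}
The Maschke--Pick--Berwald theorem \cite{ns} says that a non-degenerate hypersurface with vanishing trace-free cubic form is a quadric. By homogeneity, the cubic form of $\Sigma$ is therefore nowhere divisible by the second fundamental form. The direction of a line in $\Sigma$ is a common zero of these forms, so at most six lines of $\Sigma$ pass through each point.

Let $N'$ be the conjugate of $N$ by a symmetry near the identity. By continuity, $N'p\wedge Np=0$ on an open subset of $\Sigma$. These equations are quadratic in $p$, so they hold on all of $V$. As $N$ has rank two, $N'$ is a multiple of $N$. This proves the first assertion.

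A second element $N'$ of type L also spans an ideal, so it commutes with $N$. It induces $M\in\f$ with $M\ne0$ and $M^2=0$. By (\ref{M}) we may assume that
\[N'=t\p_z+b\p_y+a\p_w\qquad\text{or}\qquad N'=t\p_x+b\p_y+(y+a)\p_w,\]
where $a,b$ are linear in $t,x,z$ and $MF=ta-xb$. In the first case $N'^2=0$ gives $a_z=b_z=0$, contradicting $F_{zz}\ne0$. In the second it gives $b=-a_xt$. Then $F_x$ is linear, so $F\equiv F(t,z)$ modulo $K$. Also $\e\in\ker M=\langle t,z\rangle$.
\end{proof}

\begin{lemma}\label{planar}
Suppose that $\f$ is three-dimensional with an open orbit. Then one of the following holds, where $(\xi,\eta,\zeta)$ are suitable linear coordinates and $F$ is taken up to scale and modulo~$K$.
\begin{description}\setlength{\itemsep}{0pt}
\item[A] $\f$ is diagonal. Either $F=\xi^a\eta^b\zeta^c$ with $a+b+c=2$, or $F=m\log(\xi^a\eta^b\zeta^c)$ with $a+b+c=0$ and $m$ a monomial in $K$.
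\item[B] $\f=\langle\xi\p_\xi+\zeta\p_\zeta,\ \xi\p_\zeta,\ \eta\p_\eta\rangle$ and $F=\xi^a\eta^{2-a}e^{\zeta/\xi}$.
\item[C] $\f$ has an ideal spanned by a nilpotent $M\ne0$ with $MF\in K$.
\end{description}
\end{lemma}

\begin{proof}
If $\f$ is not abelian, then $[\f,\f]$ is a line, because the subalgebra annihilating $\e$ is a two-dimensional complement to the Euler field. This line is nilpotent by Lie's theorem and $k$ vanishes on it. So C holds.

If $\f$ is abelian, the associative algebra it generates is commutative and has a cyclic vector. It is thus three-dimensional, equals $\f$, and acts by its regular representation. Either C holds or $k$ is injective on the radical. In the latter event $\f\cong\C^3$ or $\f\cong\C\times\C[\tau]/\tau^2$, which are the algebras in A and B.

In logarithmic coordinates $\f$ acts by translations. By (\ref{eigen}), the space $\C F+K$ is translation invariant, so it consists of exponential polynomials. Modulo $K$ we may take $F$ to be the exponential of $k$ times a polynomial. The polynomial is constant unless the exponent $k$ occurs in $K$. In case B it does not occur, since $k(\tau)\ne0$. In case A the space $K$ is spanned by monomials with distinct exponents, so the polynomial has degree at most one.
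\end{proof}

In case C we shall repeatedly meet one ordinary differential equation. Let $\Pi_d$ denote the polynomials in one variable of degree at most $d$.

\begin{lemma}\label{ode}
If $(\lambda s+\mu)\psi'(s)-k\psi(s)\in\Pi_d$ with $(\lambda,\mu)\ne(0,0)$, then modulo $\Pi_d$ the function $\psi$ is a constant multiple of
\begin{itemize}\setlength{\itemsep}{0pt}
\item $(s+\mu/\lambda)^{k/\lambda}$ if $\lambda\ne0$, with an extra factor $\log(s+\mu/\lambda)$ when $k/\lambda\in\{0,\dots,d\}$;
\item $e^{ks/\mu}$ if $\lambda=0\ne k$;
\item $s^{d+1}$ if $\lambda=k=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The solutions form a space of dimension $d+2$ containing $\Pi_d$ and the stated function.
\end{proof}

\section{Proof of Theorem \ref{structure}}\label{proof2}

A three-dimensional complex Lie algebra is either $\mathfrak{sl}_2$ or solvable.

Suppose that $\s\cong\mathfrak{sl}_2$. By complete reducibility it fixes a point of $\C^4$. It has a three-dimensional orbit, so it acts as $\C^2\oplus\C^2$ or as $S^3\C^2$. In the first case the three-dimensional orbits are quadrics, which have more symmetry. In the second, the non-zero nilpotent elements have rank three and $\Sigma$ is a level set of the discriminant. The zero level is a cone and the others give E7. At the binary cubic $\xi^3+\eta^3$, in the basis $\xi\p_\eta,\ \eta\p_\xi,\ \xi\p_\xi-\eta\p_\eta$, the form (\ref{II}) is $\left[\begin{smallmatrix}0&3&0\\3&0&0\\0&0&18\end{smallmatrix}\right]$. So E7 is non-degenerate.

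Now let $\s$ be solvable. By Lie's theorem its nilpotent elements form an ideal $\n\supset[\s,\s]$. If there is an element of type L, then case L holds by Lemma~\ref{ideal}. Otherwise, suppose there is one of type P. The lines in $\n$ spanned by elements of rank at most two form a non-empty projective variety. Borel's fixed point theorem, applied to the Zariski closure of the adjoint group, shows that one of these lines is an ideal. So case P holds.

We may therefore assume that \emph{every non-zero element of $\n$ has rank at least three}.

\medskip\noindent\textbf{The case $\dim\n\ge2$.}
Choose a two-dimensional ideal $\ab$ of $\s$ inside $\n$. It is nilpotent, hence abelian. We need the following observation.
\begin{quote}
If $Q\subset V$ is $\ab$-invariant, $\dim Q/\ab Q=2$, and $AQ=\ab Q$ for all non-zero $A\in\ab$, then $\dim\ab Q\le1$.
\end{quote}
Suppose $\ab Q\ne0$. Every non-zero $A$ maps $Q/\ab Q$ onto $\ab Q/\ab^2Q$. A pencil of $2\times2$ matrices has a singular member, so $\dim\ab Q/\ab^2Q=1$. For any basis $A,B$ of $\ab$ there is then $v\in Q$ with $Av\in\ab^2Q$ and $Bv\notin\ab^2Q$. From $ABv=BAv$ we get $A\ab Q\subset\ab^3Q$. As $A$ is arbitrary, $\ab^2Q=\ab^3Q=0$, which proves the observation.

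If $\dim V/\ab V\ge2$, the rank assumption gives $\dim\ab V=3$ and $AV=\ab V$ for all $A\ne0$, contrary to the observation. So $V$ is cyclic, and we identify it with the five-dimensional local algebra $\A$ generated by $\ab$ and $\mathrm{Id}$. Let $\m$ be its maximal ideal. If $\dim\m/\m^2=2$, then $\dim\m^2=2$ and the rank assumption gives $A\m=\m^2$ for all $A\ne0$. This again contradicts the observation. Hence $\A=\C[\tau]/\tau^5$, with $\tau\in\ab$, and $\e$ is the constant term.

By the rank assumption, $\ab=\langle\tau,\sigma\rangle$ with $\sigma=\tau^2+b\tau^3+\cdots$. Replacing $\tau$ by $\tau+b\sigma/2$ makes $\sigma=\tau^2+\gamma\tau^4$. A third generator of $\s$ normalises $\A$, so it has the form $D+c$, where $c\in\m$ and $D$ is a derivation preserving $\ab$. If $D\tau=\lambda\tau+\mu\sigma$, then
\[D\sigma=2\lambda\tau^2+2\mu\tau^3+4\gamma\lambda\tau^4,\]
whence $\mu=\gamma\lambda=0$. If $\lambda=0$, then $\s$ is a hyperplane in $\m$ and meets $\m^3$, contrary to the rank assumption. So we may take $D=\tau\,d/d\tau$, and $\gamma=0$. As $D$ is invertible on $\m$, conjugation by a unit removes~$c$.

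The coefficients of $\tau^3$ and $\tau^4$ in $\log(1+X\tau+Y\tau^2+Z\tau^3+W\tau^4)$ are $u=p_3/3$ and $v=-p_4/4$. They are invariants of $\ab$ with $D$-weights $3$ and $4$. So the ratio $p_4^3:p_3^4$ is constant on $\Sigma$. At the point $1+u\tau^3+v\tau^4$, in the basis $\tau,\tau^2,D$, the form (\ref{II}) is
\[\begin{bmatrix}0&4v&-9u^2\\4v&-3u&0\\-9u^2&0&-12uv\end{bmatrix},\qquad\text{with determinant }p_3(p_3^4-p_4^3).\]
The hypersurface $p_4=0$ has the extra symmetry $\tau^3$. What remains is E6.

\medskip\noindent\textbf{The case $\dim\n\le1$, with $\s$ abelian.}
The commutative algebra $\A$ generated by $\hat\s$ has the basepoint as a cyclic vector, since $\hat\Sigma$ spans $V$. Thus $V=\A$, and $\hat\s=\ker\phi$ for a linear form with $\phi(1)=0$. The equation of $\hat\Sigma$ is $\phi(\log a)=0$.

The radical $J$ of $\A$ meets $\hat\s$ in $\n$, so $\dim J\le2$. Elements of $J$ then have rank at most two. Hence $\n=0$ and $\dim J\le1$, so that $\A=\C^5$ or $\A=\C^3\times\C[\tau]/\tau^2$. By (\ref{II}), $\Sigma$ is non-degenerate precisely when the form $\phi(ab)$ is non-degenerate on $\A$, that is, when $\phi$ vanishes on no minimal ideal. The form $\e$ is a character of $\A$. The first algebra gives E1. The second gives E2 if $\e$ belongs to the factor $\C[\tau]/\tau^2$, and E3 otherwise.

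\medskip\noindent\textbf{The case $\n=[\s,\s]=\C N$.}
Suppose that $N$ is central. Then $\s$ is nilpotent and $V$ is a sum of generalised weight spaces. The commutator $N$ vanishes on those of dimension at most two, so one of them has dimension at least four. There are thus at most two weights, and one is zero because $\s$ annihilates $\e$. This gives $\dim\n\ge2$, a contradiction.

Therefore $\s=\langle H,N,S\rangle$ with $[H,N]=N$ and $S$ central. The element $S$ is singular but not nilpotent, and $N$ has at most two Jordan blocks. So $S$ has exactly two generalised eigenspaces, each a single Jordan block for $N$. On each of them $S$ is a polynomial in $N$ commuting with $H$, hence a scalar. The two projections thus belong to $\hat\s$. Neither has rank one, so the blocks have sizes $3$ and $2$.

On each block $H$ has distinct eigenvalues. In suitable coordinates, $\hat\s$ is therefore spanned by the two projections and
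\[t\p_x+2x\p_y+z\p_w,\qquad x\p_x+2y\p_y+w\p_w,\]
with $\e=t$ or $\e=z$. Put $u=y/t-x^2/t^2$ and $v=x/t-w/z$. The ratio $u:v^2$ is constant on $\Sigma$, and $v=0$ is degenerate. For $u=\alpha v^2$, the Hessian determinant of $y=x^2+\alpha(x-w/z)^2$ at $w=0$, $z=1$ is $-8\alpha^2(1+\alpha)x^2$. We obtain E4 and E5.\qed

\section{Proof of Theorem \ref{explicit}}\label{proof1}

We first solve (\ref{eigen}) in cases L and P of Theorem~\ref{structure}, discarding hypersurfaces with $\dim\s\ge4$. Afterwards we show that the remaining ones are distinct and have no further symmetry.

In case C of Lemma~\ref{planar}, take $M$ as in (\ref{M}). Then $\f$ preserves $\C t$, so we can work in the chart $t=1$, whether or not $\e=t$. There $\f$ is represented by $M$ and one more affine field $T$, which normalises $\C M$ and is generically independent of $M$. Put $k=k(T)$. The form $\e$ is an eigenvector of $T$ annihilated by~$M$.

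\subsection*{Case L}

We set $(X,Y,Z,W)$ equal to $(x,y,z,w)$, $(t,-w,z,-y)$ or $(t,x,-y,w)$, according as $\e$ is $t$, $x$ or~$z$.

In case A the coordinates $\xi,\eta,\zeta$ are $t,x,z$, and we may assume that $\e\in\{t,z\}$. By (\ref{nondeg}), the exponent of $z$ is not $0$ or $1$ in the monomial, and is not $0$ in the logarithm. If $F$ omits $x$, or omits $t$ when $\e=z$, it has the form S1. The functions $xz^2/t$ and $tz^2/x$ with $\e=t$ give S4. We are left with L1 and L2 for $\e=t$, and L12 and L13 for $\e=z$.

In case B we have $\e\in\{\xi,\eta\}$, and $U$ is $\langle\xi,\zeta\rangle$ or $\langle\xi,\eta\rangle$. The first choice gives $F=t^az^{2-a}e^{x/t}$ with $a\ne1,2$, hence L3 and L14. The second gives $F=t^ax^{2-a}e^{z/t}$, hence L4 and L5, except that $a=2$, $\e=t$ is S1.

In case C we have $K=\langle1,x,x^2,z,xz\rangle$ and $T=(\lambda x+\mu)\p_x+(\nu z+\rho x+\sigma)\p_z$.

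\smallskip
\emph{Suppose $M=\p_z$.} Then $\e\in\langle t,x\rangle$ and $F=(a+bx)z^2+cx^2z+\psi(x)$. If $b=c=0$, this is S2.

If $b\ne0$, an affine change of $x$ and a shear $z\mapsto z+\kappa x$ give $F=xz^2+\psi(x)$. Equation (\ref{eigen}) becomes
\[\mu=\rho=0,\qquad k=\lambda+2\nu,\qquad \lambda x\psi'-k\psi\in\Pi_2,\]
where $\lambda\ne0$ by transitivity. So $\e\in\{t,x\}$. By Lemma~\ref{ode} we get S4 if $\psi\in\Pi_2$, and L6 otherwise.

If $b=0\ne c$, rescale so that $F=z^2+x^2z+\psi(x)$. Then $k=2\nu=4\lambda$ and $(\lambda x+\mu)\psi'-4\lambda\psi\in\Pi_3$, so $\psi\in\Pi_4$. Translate $x$ so that $\e\in\{t,x\}$, and remove the cubic term of $\psi$ by a shear. Now $F=z^2+x^2z+\alpha x^4$. This is S3 if $\e=t$, and L7 if $\e=x$.

\smallskip
\emph{Suppose $M=\p_x$.} Then $\e\in\langle t,z\rangle$, $\rho=0$, and $F=ax^3+bx^2z+\psi(z)$ with $\psi''\ne0$. Equation (\ref{eigen}) becomes
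\[a(3\lambda-k)=b(2\lambda+\nu-k)=0,\qquad(\nu z+\sigma)\psi'-k\psi\in\Pi_1.\]
If $\nu=0$, then $\e=t$. Otherwise we translate $z$ so that $\sigma=0$, and then $\e\in\{t,z\}$. The case $a=b=0$ is S1. If $\psi$ is quadratic and $\e=t$, we have S2 or S3. Set these aside. If just one of $a,b$ is non-zero, the first equation merely determines $\lambda$, and Lemma~\ref{ode} gives L8 and L15. If $ab\ne0$, then $k=3\nu\ne0$, so $\psi$ is a multiple of $z^3$. This gives L9 and L16.

\smallskip
\emph{Suppose $M=\p_x+x\p_z$.} Then $\e=t$ and, modulo $M$, we have $T=\lambda(x\p_x+2z\p_z)+\sigma\p_z$. Put $u=z-x^2/2$. Since $MK=\langle1,x,z+x^2\rangle$ and $M(x^2z-x^4/4)=2xz$, we can write, uniquely modulo $K$,
\[F=ax^3+b(x^2z-x^4/4)+\psi(u),\qquad\psi''\ne0.\]
Equation (\ref{eigen}) becomes
\[a(3\lambda-k)=b(4\lambda-k)=0,\qquad(2\lambda u+\sigma)\psi'-k\psi\in\Pi_1.\]
If $k=4\lambda$, then $\psi$ is quadratic and we have S2 or S3. Otherwise $b=0$. Then $a=0$ gives L10, whilst $a\ne0$ makes $\psi$ a multiple of $u^{3/2}$, after a translation, and gives L11.

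\subsection*{Case P}

If $\e=t$, we set $(X,Y,Z,W)=(x,y,z,w)$. Otherwise $X=t$, and $Y$ is the planar coordinate other than $t$ and $\e$.

In cases A and B, the form $t$ is an eigenvector of $\f$. Up to interchange of $x$ and $y$, the possibilities in the chart $t=1$ are as follows.
\begin{center}\begin{tabular}{|l|l|l|l|}\hline
$F$&Condition (\ref{nondeg})&$\e=t$&$\e\ne t$\\ \hline
$x^ay^b$&$ab(a+b-1)\ne0$&P1&P10 ($\e=x$)\\
$a\log x+b\log y$&$ab\ne0$&P2&P11 ($\e=x$)\\
$x(a\log x+b\log y)$&$b(a+b)\ne0$&P3&P12 ($\e=x$), P13 ($\e=y$)\\
$y^ae^x$&$a\ne0$&P4&P14 ($\e=y$)\\
$x^ae^{y/x}$&$a\ne1$&P5&P15 ($\e=x$)\\ \hline
\end{tabular}\end{center}
In homogeneous terms, we discard the quadric $F=xy$; the form $F=t^2y/x$ with $\e\in\{t,x\}$, which is S4; and the other $F$ independent of $t$ with $\e\ne t$, which are S5. This yields exactly the restrictions in \S\ref{results}.

In case C we have $K=\langle1,x,y\rangle$.

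\smallskip
\emph{Suppose $M=\p_y$.} Then $\e\in\langle t,x\rangle$, and $F$ reduces to $y^2+\psi(x)$ or $xy+\psi(x)$. Either way $\Sigma$ has a symmetry of type L, which is excluded.

\smallskip
\emph{Suppose $M=x\p_y$.} Then $\e\in\langle t,x\rangle$ and $F=(ay^2+by)/x+\psi(x)$. If $a=0$, then $x\p_y+bt\p_w$ is a symmetry of type L. So we may take $F=y^2/x+\psi(x)$, whose Hessian determinant is $2\psi''/x$. After scaling, $T=x\p_x+(\nu y+\rho x+\sigma)\p_y$, and (\ref{eigen}) becomes
\[\sigma=0,\qquad k=2\nu-1,\qquad x\psi'-k\psi\in\Pi_1.\]
Hence $\e\in\{t,x\}$. The homogeneous equation $w=z^2/t+y^2/x+t\psi(x/t)$ keeps its shape under $(t,z)\leftrightarrow(x,y)$, so we may assume $\e=t$. This gives P6.

\smallskip
\emph{Suppose $M=\p_x+x\p_y$.} Then $\e=t$ and, modulo $M$, we have $T=\lambda(x\p_x+2y\p_y)+\sigma\p_y$. With $u=y-x^2/2$,
\[F=a(xy-x^3/3)+\psi(u),\qquad a(3\lambda-k)=0,\qquad(2\lambda u+\sigma)\psi'-k\psi\in\Pi_0.\]
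The Hessian determinant is $-a^2-\psi'\psi''$. If $a=0$, we obtain P7 and P8. Here the exponential solution becomes the logarithmic one on exchanging the roles of $w-z^2$ and $u$.

If $a\ne0$, take $a=1$. An affine $\psi$ would give a symmetry of type L. So $\lambda\ne0$ and, after a translation, $\psi=\kappa u^{3/2}$ with $\kappa\ne0$. The substitution $(X,Y,Z,W)=(x,2y,\sqrt6\,z,6w)$ gives P9 with $\alpha=-9\kappa^2/2$. The Hessian determinant of $F$ is $\alpha/4-1$.

\medskip
This proves that the table is complete. Conversely, our calculations show that every entry is non-degenerate and provide it with a transitive three-dimensional algebra $\g\subset\s$. It is plain from the equations that no entry is a quadric. It remains to prove that $\g=\s$ and to find the equivalences.

\subsection*{The entries L1--L16 have no isotropy}

We check that none has standard form. The function $F_{zz}$ is an invariant up to a constant factor.

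For S2 and S3, $F_{zz}$ is constant and $\e\in U$. The only such entry is L7. There $F_z$ has a pole along a line other than $\e=0$, which does not happen for S2 or S3.

For S4, $F_{zz}$ is a ratio of two elements of $U$, and $\e\in U$. The only non-constant instance is L6, where $F=xz^2+\psi(x)$. Here $F_{zz}$ determines $t$ and $x$ up to scale, and the absence of $x^2z$ forbids a shear. So $\psi$ cannot be removed.

For S1 there is a constant field $v$, not proportional to $\p_z$, such that $v\e=0$ and $vF$ is linear. Thus $vF_{zz}=0$, and $F_{zz}$ is not constant because $\Sigma$ is not a quadric. In cases A and B this forces $v$ to be a coordinate field and $F$ to omit that coordinate. These are the values we discarded. In case C with $M=\p_z$, it forces $v$ to be proportional to $\p_z$. With $M=\p_x$, it forces $v$ to be proportional to $\p_x$, but $F_x=(3ax^2+2bxz)/t$ is not linear. With $M=\p_x+x\p_z$, the level curves of $F_{zz}$ are parabolas, so there is no such $v$.

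By Lemma~\ref{ideal}, $\C N$ is now the only line of type L in $\s$, and it is an ideal. So $\Sigma$ is not one of S1--S4. Nor is it S5, whose symmetry algebra is $\mathfrak{so}_3\oplus\C$ with a non-nilpotent centre. Hence $\g=\s$ by \cite{ee}.

\subsection*{Equivalences respecting $\g$}

For the entries P1--P15, a nilpotent element of $\g$ induces a nilpotent element of the planar algebra with $k=0$. In cases A and B it is therefore a multiple of $N$. In case C it is a combination of $N$ and
\[x\p_y+2y\p_w\ \ \text{(P6)},\qquad t\p_x+x\p_y\ \ \text{(P7, P8)},\qquad t\p_x+x\p_y+y\p_w\ \ \text{(P9)}.\]
All these combinations have rank at most three. Those of rank two are the multiples of $N$ and, in P6--P8, of the second generator, which has type P. For E1--E7 there are no nilpotent elements of rank two in $\g$. So $\g$ separates the three blocks of the table.

In the first two blocks $\g$ determines $\C N$, except in P6--P8. In P6 only one of the two choices has $t=\e$. In P7 and P8, changing the choice inverts the function $\psi$. This gives $\alpha\leftrightarrow1/\alpha$ and the exchange of logarithm and exponential already used. We may therefore fix $\C N$ and use the three operations of \S\ref{normal}.

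Cases A, B and C are mutually exclusive. In case A the coordinates are determined up to scale and permutation. Hence so are the exponents of the monomial, or else $m$ and the ratio $a:b:c$. The only permutations respecting $U$ and $\e$ are $t\leftrightarrow x$ in type L with $\e=z$, and $x\leftrightarrow y$ in type P with $\e=t$. They give the stated equivalences in L12, L13, P1 and P2. In case B the forms $\xi,\eta$ are determined up to scale, and $k(\eta\p_\eta)=2-a$ determines $a$.

In case C the line $\C M$ is unique, because in every entry $T$ is non-nilpotent or has $k\ne0$. An equivalence thus normalises $\C M$ and is affine in the chart $t=1$. In L6 and P6 it rescales $x$ and preserves $\psi$ up to a factor, modulo $\Pi_2$ and $\Pi_1$ respectively. In L7 it must rescale $z$ by the square of the factor for $x$, so it preserves $\alpha$. For $M=\p_x$ it acts on $x$ and $z$ separately. For $M$ of rank two it is, modulo the flow of $M$, a weighted scaling followed by a translation of $u$.

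In these last two situations the displayed summands of $F$ are preserved separately modulo $K$, up to factors and an affine change in the argument of $\psi$. The functions in each of our lists are inequivalent under such changes. The remaining moduli are $a^2c/b^3$ for $ax^3+bx^2z+cz^3$, and $\kappa^2/a^2$ when $\psi=\kappa u^{3/2}$. Both are invariant under the permitted scalings.

In the third block, $\dim[\g,\g]$ is $0$ for E1--E3, $1$ for E4 and E5, $2$ for E6, and $3$ for E7. For E1--E3, an equivalence induces an automorphism of $\A$ respecting $\ker\phi$ and $\e$. It can only permute factors and rescale $\tau$, which gives the stated equivalences. The entries E4 and E5 differ in the size of the block to which $\e$ belongs. For E4--E6 we can compose an equivalence with a unipotent symmetry so that it fixes the diagonal generators. It is then diagonal. Since it normalises $[\g,\g]$, it preserves $u/v^2$ or $p_4^3/p_3^4$, and hence $\alpha$.

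\subsection*{The remaining entries have no isotropy}

Suppose that $\g\ne\s$ for an entry in the second or third block. By \cite{ee}, $\Sigma$ is one of S1--S5, with $\dim\s$ as recalled in \S\ref{results}. We have just seen that $\g$ contains no element of type L. In what follows, $N$ denotes the field of type L belonging to the standard form.

For S1, the hyperplane $\g$ contains some $aN+b(t\p_x+y\p_w)$ with $ab\ne0$. It also contains $x\p_x-y\p_y$ plus a multiple of $N$. Taking the bracket gives $N\in\g$, a contradiction.

For S2, the fields (\ref{three}) span a Heisenberg algebra $\mathfrak h$, and every two-dimensional subalgebra of $\mathfrak h$ contains $N$. So $\dim(\g\cap\mathfrak h)\le1$. This forces $\dim\s=5$, $\ \g+\mathfrak h=\s$ and $F=z^2+x^3$. For S3 and S4 we have $\g+\C N=\s$. In these three cases, in the chart $t=1$, the algebra $\s$ is spanned by $N$ and the following fields:
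\begin{align*}
\text{S2:}\quad&T=2x\p_x+3z\p_z+4y\p_y+6w\p_w,\quad e_1=x\p_z-2z\p_y,\\
&e_2=\p_x-3x\p_y+y\p_w,\quad e_3=\p_z+2z\p_w;\\
\text{S3:}\quad&T=x\p_x+2z\p_z+3y\p_y+4w\p_w,\quad e_1=\p_x-4\beta x\p_z+(8\beta-2)z\p_y+y\p_w,\\
&e_2=\p_z-x\p_y+2z\p_w;\\
\text{S4:}\quad&T=z\p_z+2y\p_y+2w\p_w,\quad e_0=x\p_x+w\p_w,\quad e_1=\p_z-2z\p_y.
\end{align*}
Here $[e_j,T]=je_j$, and $N$ has weight $4$, $3$ and $2$ respectively. The algebra $\g$ contains $T$ plus terms of positive weight. Conjugating by a symmetry, we may assume that it contains $T$, and is thus graded.

For S2 we have $e_2\in\g$ and $[e_2,e_1]=e_3$, so $\g=\langle T,e_2,e_3\rangle$. The ideal $\C e_3$ has type P and falls under case C, with $F=xy+x^3$. But in P6--P9 no choice of ideal makes $F$ a cubic polynomial.

For S3 we have $\g=\langle T,e_1,e_2\rangle$. Since $[e_1,e_2]=(1-8\beta)N$, we need $\beta=1/8$. Then $e_1$ is nilpotent of rank four, which occurs only in E6. But E6 is irreducible of degree twelve, because $X,Y,p_3,p_4$ are polynomial coordinates on $\C^4$ and $\alpha\ne0,1$. So it is not the quartic S3.

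For S4 we have $\g=\langle T,e_0,e_1\rangle$. The ideal $\C e_1$ has type P and falls under case A. After renaming the variables, $F=t^2y/x$ and $\e\in\{t,x\}$.

For S5 the subalgebra $\mathfrak{so}_3$ is not transitive, so $\g$ is the sum of a Borel subalgebra of $\mathfrak{so}_3$ and the centre. Its nilpotent line has type P and falls under case A or B, with $F$ independent of $t$ and $\e\ne t$.

The last two outcomes are exactly the values discarded from P1, P10 and P15. Our uniqueness argument for cases A and B applies to those values too, so they are not equivalent to entries of the table.

Thus $\g=\s$ throughout. Every affine equivalence therefore respects $\g$, and Theorem~\ref{explicit} follows.\qed

\section{Remarks on the real case}\label{real}

The real hypersurfaces with isotropy are listed in \cite[\S5]{ee}. To describe the others we need nine more families. Write $X+iY=re^{i\theta}$ and $Z+iW=r'e^{i\theta'}$. All parameters are real, and $(a,b)\ne(0,0)$ wherever this pair appears.
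\begin{center}\renewcommand{\arraystretch}{1.2}\begin{tabular}{|l|l|l|}\hline
Real form of&Equation&Restrictions\\ \hline\hline
L12&$XW+YZ=r^ae^{b\theta}$&$a\ne1,2$\\
L13&$XW+YZ=r^2(\log r+\beta\theta)$&\\
P1&$W=\pm Z^2+r^ae^{b\theta}$&$a\ne1$; $(a,b)\ne(2,0)$\\
P2&$W=Z^2+a\log r+b\theta$&\\
P7&$\log|\omega|=\beta\arg\omega$, where $\omega=Z+iW-(X+iY)^2$&\\
E1&$a\log r+b\theta+c\log Z+d\log W=0$&$cd(a+c+d)\ne0$\\
E1&$a\log r+b\theta+c\log r'+d\theta'=0$&$(c,d)\ne(0,0)$; $a+c\ne0$\\
E2&$W=a\log r+b\theta+\log Z$&\\
E3&$W=Z(a\log r+b\theta+c\log Z)$&$a+c\ne0$\\ \hline
\end{tabular}\end{center}

\begin{theorem}
Up to affine equivalence, the non-degenerate homogeneous hypersurfaces in $\R^4$ with $\dim\s=3$ are precisely those defined, near generic real points, by the equations above and by the equations of \S\ref{results} with real parameters and independent choices of signs.
\end{theorem}

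\begin{proof}
Taking the symmetry algebra commutes with complexification. Each of these equations complexifies to an entry of \S\ref{results}, so it has the stated properties.

Conversely, apply Theorems~\ref{explicit} and~\ref{structure} to the complexification of a real $\Sigma$. In cases L and P the ideal $\C N$ is canonical, and hence real, except possibly in P7. (In P8 exactly one of the two ideals is central.)

Suppose that conjugation exchanges the two ideals in P7. It then exchanges their images, which are complementary planes. Take as origin the fixed point of a real non-nilpotent generator $T$. We obtain complex coordinates $(\zeta,\chi)$ on $\R^4$ in which the nilpotent symmetries are the real and imaginary parts of $\p_\zeta+2\zeta\p_\chi$, and $T$ multiplies $\omega=\chi-\zeta^2$ by a complex constant. This constant is not real, because $\alpha\ne1$. We get the fifth equation above.

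When $N$ is real, the reductions of \S\ref{normal} and \S\ref{proof1} hold over $\R$ with two changes. First, powers and logarithms are taken of absolute values, and a real scaling may normalise a coefficient only up to sign. Reflections remove the absolute values, leaving the signs displayed in \S\ref{results}. The overall sign of $F$ can be absorbed in type L, but appears as $\pm Z^2$ in type P. In P9 it is absorbed by reflecting $X$ and $W$.

Secondly, the algebra in case A may be $\R\times\C$. Then $\e$ belongs to the real factor, so $\e=z$ in type L and $\e=t$ in type P. The proof of Lemma~\ref{planar} gives $F=\pm r^ae^{b\theta}$ or $F=m(a\log r+b\theta)$, where $m$ is a real eigenvector in $K$. Thus $m=r^2$ in type L and $m=1$ in type P. These are the first four equations above.

For E1--E3 the algebra $\A$ is real and $\e$ is a real character. Apart from the split algebras, the possibilities are $\R^3\times\C$, $\ \R\times\C^2$ and $\R\times\C\times\R[\tau]/\tau^2$. They give the last four equations. For E4--E6 the normalisations of \S\ref{proof2} are valid over $\R$; the two blocks in E4 and E5 are real because their sizes differ. For E7 the algebra must be $\mathfrak{sl}_2(\R)$, since the representation $S^3\C^2$ of $\mathfrak{su}_2$ is quaternionic. The discriminant can then be scaled to $\pm1$.
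\end{proof}

Unlike the complex list, the real list has not been made irredundant: some choices of signs give equivalent hypersurfaces.

\begin{thebibliography}{99}\small
\bibitem{dkr} B. Doubrov, B. Komrakov and M. Rabinovich, Homogeneous surfaces in the three-dimensional affine geometry, in \emph{Geometry and Topology of Submanifolds VIII}, World Scientific, 1996, 168--178.
\bibitem{ee1} M. Eastwood and V. Ezhov, On affine normal forms and a classification of homogeneous surfaces in affine three-space, \emph{Geom. Dedicata} 77 (1999), 11--69.
\bibitem{ee} M. Eastwood and V. Ezhov, Homogeneous hypersurfaces with isotropy in affine four-space, \emph{Proc. Steklov Inst. Math.} 235 (2001), 49--63; arXiv:math/0001115.
\bibitem{ee2} M. Eastwood and V. Ezhov, A classification of non-degenerate homogeneous equiaffine hypersurfaces in four complex dimensions, \emph{Asian J. Math.} 5 (2001), 721--740.
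\bibitem{fk} G. Fels and W. Kaup, Nilpotent algebras and affinely homogeneous surfaces, \emph{Math. Ann.} 353 (2012).
\bibitem{ht} B. Hassett and Yu. Tschinkel, Geometry of equivariant compactifications of $\mathbb G_a^n$, \emph{Internat. Math. Res. Notices} (1999), 1211--1230.
\bibitem{hm} J. Heyd and J. Merker, Classification of affinely homogeneous Hessian rank 2 hypersurfaces $S^3\subset\R^4$, arXiv:2404.18565.
\bibitem{lk} A. V. Loboda and V. K. Kaverina, About linear homogeneous hypersurfaces in $\R^4$, \emph{Izv. Vyssh. Uchebn. Zaved. Mat.} (2023), no. 1, 51--74.
\bibitem{mer} J. Merker, Classification of Hessian rank 1 affinely homogeneous hypersurfaces $H^n\subset\R^{n+1}$ in dimensions $n=2,3,4$, arXiv:2206.01449.
\bibitem{moz} N. P. Mozhei, Homogeneous submanifolds in four-dimensional affine and projective geometry, \emph{Russian Math. (Iz. VUZ)} 44 (2000), no. 7, 39--49.
\bibitem{ns} K. Nomizu and T. Sasaki, \emph{Affine Differential Geometry}, Cambridge University Press, 1994.
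\bibitem{wer} M. Wermann, \emph{Homogene Hyperfl\"achen im vierdimensionalen \"aqui-affinen Raum}, dissertation, Bochum, 2001.
\end{thebibliography}
\end{document}
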